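\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Existence and nonexistence for charged dielectric drops]{On the existence and nonexistence of minimizers for a model of charged dielectric drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Debye--H\"uckel model of a charged liquid drop in $\R^3$ proposed by Muratov and Novaga, without a container. Using a decay estimate for the energy which is uniform in the permittivity $\beta$, we prove that there is no minimizer for large charges and we determine the critical charge up to universal factors. For fixed screening constant and large $\beta$ it is of order $\beta^{1/8}$.
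\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the energy
\begin{equation}\label{energy}
\F(E,\rho)=P(E)+\int_{\R^3}\sigma_E|\nabla u|^2\,dx+K\int_E\rho^2\,dx .
\end{equation}
Here $E\subset\R^3$ is a set of finite perimeter $P(E)$, the function $\rho\in L^2(\R^3)$ vanishes outside $E$, and $\sigma_E=\beta\chi_E+\chi_{\R^3\setminus E}$. The constants $\beta>1$ and $K>0$ are given, and $u$ is the solution of
\begin{equation}\label{linear}
-\diver(\sigma_E\nabla u)=\rho,\qquad u\in L^6(\R^3),\quad \nabla u\in L^2(\R^3;\R^3).
\end{equation}
For $q>0$ we consider the problem
\[
\min\Big\{\F(E,\rho)\,:\,|E|=|B_1|,\ \int_E\rho\,dx=q\Big\}.\leqno(P)
\]
Other volumes reduce to this one by scaling.

In the physical model $E$ is a liquid drop of relative permittivity $\beta$, $\rho$ is the density of free charge and $u$ is the electrostatic potential. The last term in \eqref{energy} accounts for the entropy of the ions. Since the work of Rayleigh \cite{R} one expects that a drop breaks up when its charge is too large. In Rayleigh's model the liquid is a perfect conductor, and the minimum problem has no solution for any positive charge \cite{GNR}. Muratov and Novaga \cite{MN} introduced \eqref{energy} to remove this defect, and proved that minimizers exist if $E$ is confined to a bounded container.

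De Philippis, Hirsch and Vescovo \cite{DHV} proved partial regularity of the confined minimizers. They also asked, following \cite{MN}, whether existence or nonexistence can be shown when the container is removed. Mukoseeva and Vescovo \cite{MV} showed that balls solve $(P)$ when $q$ is below a nonexplicit threshold depending on $\beta$ and $K$. They expected existence to fail only after the minimizers cease to be spherical.

To state our results we set
\begin{equation}\label{qc}
q_c=\begin{cases}
\beta^{1/8} & \text{if }\ K\ge\beta^{-1/4},\\
K^{3/4}\beta^{5/16} & \text{if }\ \beta^{-3/4}\le K\le\beta^{-1/4},\\
K^{1/4}\beta^{-1/16} & \text{if }\ K\le\beta^{-3/4}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm1}
There is a universal constant $c_*>0$ such that for all $\beta>1$ and $K>0$ problem $(P)$ has a minimizer if $0<q\le c_*q_c$.
\end{theorem}

In particular, for fixed $q$ and $K$ a minimizer exists as soon as $\beta$ is large, even far above Rayleigh's critical charge. The reason is that a thin branched antenna spreads the electric flux over a large region at little cost in perimeter. For fixed $K$ and large $\beta$ we also obtain a range of charges in which minimizers exist and are not balls (Remark \ref{notball}), as expected in \cite{MV}.

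Our main result shows that the threshold \eqref{qc} is the correct one.

\begin{theorem}\label{thm2}
There is a universal constant $C_*$ such that for all $\beta>1$ and $K>0$ problem $(P)$ has no minimizer if $q\ge C_*q_c$.
\end{theorem}

To our knowledge nonexistence for $(P)$ had not been proved for any value of the parameters. The two theorems answer the question of \cite{DHV} in the physical dimension. We do not find the sharp constants, nor do we show that the charges which admit a minimizer form an interval. The last step of our proof is three-dimensional.

The proof of Theorem \ref{thm2} rests on an idea of Fusco and Julin \cite[Proposition 2.4 and Lemma 4.2]{FJ}. Where $E$ has low density, a solution of the transmission equation is close to a harmonic function. Hence the total energy decays like the volume, faster than a perimeter, and this forces a density lower bound. The argument was adapted to \eqref{energy} in \cite{DHV}, with constants depending on $\beta$, $K$ and $q$. It relies on Gehring's lemma, which degenerates as $\beta\to\infty$. We replace higher integrability by slicing and a branched competitor, and prove that the decay holds as soon as
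\begin{equation}\label{small}
P(E;Q_r(x))+\int_{Q_r(x)}\sigma_E|\nabla u|^2\,dx\le\eps\beta^{-1/2}r^2
\end{equation}
in a cube $Q_r(x)$ of suitable size where $E$ is the minority phase. Here $\eps$ is universal (Proposition \ref{decay}). The factor $\beta^{-1/2}$ is what produces the exponents in \eqref{qc}.

For Gamow's liquid drop model, where the charge is uniform and there is no polarization, nonexistence was proved by Kn\"upfer and Muratov \cite{KM} and by Lu and Otto \cite{LO}. See also \cite{FKN} and, for the recent sharp result of Chodosh and Gianocca, the account in \cite{dPFM}. A threshold for drops with discrete charges is found in \cite{MNZ}. As in \cite{KM} and \cite{LO}, we combine density estimates with the logarithmic growth of the Coulomb energy of a long connected set. In our setting connectedness is not immediate, because polarization makes separate pieces attract each other. We deduce it from the classical argument of Earnshaw \cite{E}, extended to dielectrics by Braunbek \cite{Br}. The dyadic trees used in our competitors come from branched transport \cite{X}, \cite{BCM}. Similar constructions describe flux tubes in superconductors \cite{CCKO}.

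\section{Branched conductors}

This section contains the estimates which do not use minimality. The main ones are Lemma \ref{antenna}, where we construct a drop with an antenna, and Proposition \ref{lower}, which is the corresponding lower bound.

We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\approx b$ if also $b\lesssim a$. The open cube with centre $x$ and side $2r$ is $Q_r(x)$, and $Q_r=Q_r(0)$. Standard facts on sets of finite perimeter are taken from \cite{M}. We set
\[
\delta=\beta^{-1/2},\qquad V=|B_1|,\qquad\bar\rho=q/V .
\]
To a radius $s>0$ we associate a potential $U(s)=s^{1/2}\delta^{1/4}$ and a length $L(s)=s\delta^{-1/2}$. They satisfy
\begin{equation}\label{scales}
U^2=\delta L,\qquad s^2=\delta L^2,\qquad (sU)^2=\delta^2L^3 .
\end{equation}
Let $s_K=K^{1/2}\delta^{-1/4}$. Then $sU(s)^2\le K$ for $s\le s_K$, with equality at $s_K$. With $U_0=U(\min\{1,s_K\})$ definition \eqref{qc} becomes
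\begin{equation}\label{qc2}
q_c=\max\{U_0,\,U_0^3/\delta\},\qquad\text{so that}\qquad U_0q_c\le1,\quad q_c\le\delta^{-1/4}.
\end{equation}

For a measurable set $F$ and $\rho\in L^{6/5}(\R^3)$, not necessarily supported in $F$, we denote the electrostatic energy by
\begin{equation}\label{dual}
W_F(\rho)=\max_{\vphi}\int2\rho\vphi-\sigma_F|\nabla\vphi|^2\,dx=\min_{\diver D=\rho}\int\frac{|D|^2}{\sigma_F}\,dx .
\end{equation}
The extrema are attained at the potential $u$ and at $D=-\sigma_F\nabla u$, and $W_F(\rho)=\int\rho u\,dx$. Replacing $\vphi$ by $|\vphi|$, and using Sobolev's inequality, we get
\begin{equation}\label{mono}
W_F(\rho_1)\le W_F(\rho_2)\quad\text{if }0\le\rho_1\le\rho_2,\qquad W_F(\rho)\le W_\emptyset(\rho)\lesssim\|\rho\|_{L^{6/5}}^2 .
\end{equation}
By \cite[Section 2]{DHV}, for each $E$ of finite positive volume there is a unique optimal density $\rho$ of total charge $q$, and there is a constant $m>0$ such that
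\begin{equation}\label{euler}
u+K\rho=m\ \text{ in }E,\qquad0\le u\le m\ \text{ in }\R^3,\qquad mq=W_E(\rho)+K\int_E\rho^2\,dx .
\end{equation}
In particular $\rho$ is bounded and nonnegative, and $u$ is continuous.

It is convenient to subtract the constant $Kq^2/V$ from the energy. For $\rho$ vanishing outside $F$ we set
\[
\G(F,\rho)=P(F)+W_F(\rho)+S_F(\rho),\qquad S_F(\rho)=K\int_F(\rho-\bar\rho)^2\,dx .
\]
Then $\G=\F-Kq^2/V$ on pairs admissible for $(P)$. We denote by $I$ the infimum of $\G$ on such pairs. The first lemma allows us to violate the constraints.

\begin{lemma}\label{restore}
Let $v=\big||F|-V\big|\le V/2$ and $k=\big(q-\int_F\rho\,dx\big)_+\le q/2$. Then
\[
I\le(1+Cv)\Big[P(F)+\Big(1+C\frac kq\Big)\big(W_F(\rho)+S_F(\rho)\big)\Big].
\]
\end{lemma}

\begin{proof}
Let $\lambda^3=V/|F|$ and $\kappa=q/\int\rho\,dx$. The pair $\big(\lambda F,\kappa\lambda^{-3}\rho(\cdot/\lambda)\big)$ is admissible. Its energy is at most $\lambda^2P(F)+\kappa^2\lambda^{-1}W_F(\rho)+\kappa^2\lambda^{-3}S_F(\rho)$, because the mean of $\rho$ on $F$ is its best constant approximation in $L^2(F)$.
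\end{proof}

A set of small perimeter may contain lumps whose conductance is large. We avoid them by slicing.

\begin{lemma}\label{slices}
Let $|F\cap Q_r|\le|Q_r|/2$, $P(F;Q_r)\le hr^2$ and $\kappa\in(0,1)$. For $i=1,2,3$ and for all $t\in(-r,r)$ outside a set of measure $\kappa r$ we have
\[
\Ha^2(F\cap Q_r\cap\{x_i=t\})\lesssim(h/\kappa)^2r^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $h/\kappa$ is small. Since $|F\cap Q_r|\lesssim h^{3/2}r^3$, the slices which fill more than half of the square correspond to a set of $t$ of measure at most $\kappa r/2$. The same holds for the slices with relative perimeter larger than $2hr/\kappa$. To the others we apply the relative isoperimetric inequality in the square.
\end{proof}

We denote by $\eta_{x,a}$ the uniform probability measure on the ball $B_a(x)$ and by $\eta_\Sigma$ the one on a square $\Sigma$. The next two lemmas are proved in the Appendix. All divergences are taken in $\mathcal D'(\R^3)$.

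\begin{lemma}\label{tree}
Let $\Sigma$ be a face of a closed cube with side $\ell$ and centre $x$, and let $0<a\le\ell/2$. There exist a subset $T$ of the cube and a field $Z$ vanishing outside $T$ such that
\[
\diver Z=\eta_{x,a}-\eta_\Sigma,\qquad P(T)\lesssim a\ell,\qquad|T|\lesssim a^2\ell,\qquad\int|Z|^2\,dx\lesssim\ell/a^2 .
\]
\end{lemma}

\begin{lemma}\label{spread}
Let $\|f\|_{L^1(\partial Q_1)}\le h$ and $\|f\|_{L^2(\partial Q_1)}\le1$. For $k\in\mathbb N$ let $f_k$ be obtained by averaging $f$ on the dyadic squares of $\partial Q_1$ with side $2^{-k}$. There exist $T\subset\overline Q_1$ and a field $Z$ vanishing outside $T$ such that
\[
\diver Z=(f_k-f)\Ha^2|_{\partial Q_1},\qquad P(T)\lesssim2^{-k/3}h,\qquad|T|\lesssim h^2,\qquad\int|Z|^2\,dx\lesssim2^{-k/3}.
\]
\end{lemma}

\begin{lemma}\label{antenna}
For $s>0$ and $0<\ell\le L(s)$ there is a bounded set $G\supset B_s$ such that
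\[
P(G)\le4\pi s^2+C\delta\ell^2,\qquad|G|\lesssim s^3,\qquad W_G(\chi_G/|G|)\lesssim1/\ell .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{tree} with $x=0$ and $a=\delta\ell/2\le s$, and set $G=B_s\cup T$. The first two estimates follow at once.

Consider the sum of three fields: the radial field in $B_s$ with divergence $\eta_{0,s}-\eta_{0,a}$, the field $Z$, and the Coulomb field of $\eta_\Sigma$. Its divergence is $\eta_{0,s}$, so \eqref{dual} gives
\[
W_G(\eta_{0,s})\lesssim\frac1{\beta a}+\frac\ell{\beta a^2}+\frac1\ell\lesssim\frac1\ell .
\]
By \eqref{mono} the energy of the charge in $T\setminus B_s$ is at most $Cs^{-6}|T|^{5/3}\lesssim\delta^{10/3}\ell^5s^{-6}\le1/\ell$. We conclude by the triangle inequality for $W_G^{1/2}$.
\end{proof}

For $s=s_K$ and $\ell=L(s)$ this drop carries the charge $UL$ with an energy of order $U$ per unit charge. No configuration does substantially better.

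\begin{proposition}\label{lower}
Let $s=s_K$, $U=U(s)$, $L=L(s)$, and let $F$ have finite volume and perimeter. Tile $\R^3$ by a grid of cubes of side $L$, and call a tile $R$ \emph{light} if $|F\cap R|\le|R|/2$ and $P(F;R)\le s^2$. Let $O$ be the exterior of a closed cube made of tiles, and assume that the tiles in $O$ which touch $\partial O$ are light. If $\rho\ge0$ vanishes outside $F$ and $\diver D=\rho$, then
\[
U\int_O\rho\,dx\lesssim P(F;O)+\int_O\frac{|D|^2}{\sigma_F}+K\rho^2\,dx .
\]
\end{proposition}

\begin{proof}
In a light tile $|F\cap R|\lesssim sP(F;R)$. Since $s/K=U^{-2}$, H\"older's inequality bounds the charge in the light tiles of $O$ by $CU^{-1}\big(P(F;O)\,K\int_O\rho^2\,dx\big)^{1/2}$.

Call the remaining tiles of $O$ heavy. There are finitely many of them. For a heavy tile $R$ let $3R\subset O$ be the concentric open cube of side $3L$. We choose a cut-off function $\vphi_R(x)=\min_ig_i(x_i)$, equal to $1$ on $R$ and to $0$ outside $3R$, with $|g_i'|\lesssim1/L$. Since $s^2=\delta L^2$, Lemma \ref{slices} allows us to require the following: $g_i'(t)\ne0$ only if, in each light tile of $3R$, the slice of $F$ by $\{x_i=t\}$ has area at most $C\delta^2L^2$. As $\beta\delta^2=1$, the integral of $\sigma_F|\nabla\vphi_R|^2$ over the light tiles is then at most $CL$.

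Let $\vphi=\max_R\vphi_R$. It equals $1$ on the heavy tiles, so only heavy tiles with a light neighbour contribute to $\nabla\vphi$. For such a tile $P(F;3R)\gtrsim s^2$. Indeed, either $P(F;R)>s^2$, or both $F$ and its complement have volume at least $L^3/2$ in $3R$. Therefore
\[
\int\sigma_F|\nabla\vphi|^2\,dx\lesssim\frac L{s^2}P(F;O)=U^{-2}P(F;O).
\]
The charge in the heavy tiles is at most $\int\rho\vphi\,dx=-\int D\cdot\nabla\vphi\,dx$, and H\"older's inequality completes the proof.
\end{proof}

\section{Existence of minimizers}

In this section we show that below the critical charge a minimizing sequence loses neither volume nor charge at infinity. We shall use the quantitative isoperimetric inequality \cite{FMP}: if $|E|=V$, then after a translation $|E\Delta B_1|^2\lesssim P(E)-4\pi$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
\par\noindent{\bf Step 1.} Let $U_q=\min\{q,(\delta q)^{1/3}\}$. If $q\le c_*q_c$ with $c_*\le1$, then \eqref{qc2} gives $U_q\le c_*^{1/3}U_0$ and $U_qq\le c_*$. We claim that
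\begin{equation}\label{upper1}
I\le4\pi+CU_qq .
\end{equation}
If $q\le\delta^{1/2}$ we use the uniformly charged ball. Otherwise we use Lemma \ref{antenna} with $s=1$ and $\ell=(q^2/\delta)^{1/3}\le\delta^{-1/2}$. We shrink $G$ to volume $V$ and charge it uniformly. Then $S=0$ and $\delta\ell^2=q^2/\ell=U_qq$, which proves \eqref{upper1}.

\par\noindent{\bf Step 2.} Let $(E_j,\rho_j)$ be a minimizing sequence, with $\rho_j$ optimal for $E_j$, and let $D_j$ be the optimal fields in \eqref{dual}. After translations $|E_j\Delta B_1|\lesssim c_*^{1/2}$. Along a subsequence $E_j\to E$ in $L^1_{loc}$, while $\rho_j\rightharpoonup\rho$ and $D_j\rightharpoonup D$ in $L^2$. Moreover the measures
\[
\lambda_j=P(E_j;\cdot)+\big(|D_j|^2/\sigma_{E_j}+K\chi_{E_j}(\rho_j-\bar\rho)^2\big)\,dx
\]
converge locally weakly$^*$ to a finite measure $\lambda$. The volume, charge and energy lost at infinity are
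\[
v=V-|E|\lesssim c_*^{1/2},\qquad k=q-\int\rho\,dx\ge0,\qquad e=I-\lambda(\R^3)\ge0 .
\]
Lower semicontinuity and the isoperimetric inequality outside a large cube give
\begin{equation}\label{split}
I\ge\G(E,\rho)+e,\qquad v^{2/3}\lesssim e .
\end{equation}
We claim that
\begin{equation}\label{lost}
U_0k\lesssim v+e .
\end{equation}
If $s_K\ge1$, H\"older's inequality gives $k\le\bar\rho v+(ve/K)^{1/2}$. Then \eqref{lost} follows, since $U_0\bar\rho\lesssim1$ and $U_0^2\le K$.

If $s_K<1$, we apply Proposition \ref{lower} to $E_j$ in the exterior of a large cube. Its hypothesis holds for large $j$, because $\lambda(\R^3)$ and $|E|$ are finite. We have $K\rho_j^2\le2K(\rho_j-\bar\rho)^2+2K\bar\rho^2$ and $K\bar\rho^2\lesssim s_KU_0^2q_c^2\le1$. Letting first $j$ and then the size of the cube tend to infinity, we obtain \eqref{lost}.

\par\noindent{\bf Step 3.} Since $P(E)\ge4\pi-Cv$ and $v\lesssim v^{1/3}e$, for small $c_*$ estimates \eqref{upper1} and \eqref{split} yield
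\[
W_E(\rho)+S_E(\rho)+e\lesssim U_qq .
\]
By \eqref{lost} we get $k\lesssim e/U_0\lesssim c_*^{1/3}q$. Hence Lemma \ref{restore} applies, and
\[
I\le\G(E,\rho)+C(v+U_qk)\le\G(E,\rho)+e/2
\]
if $c_*$ is small enough. Comparing with \eqref{split} we find $e=0$. Thus $v=k=0$ and $(E,\rho)$ is a minimizer.
\end{proof}

\begin{remark}\label{notball}
Testing \eqref{dual} with multiples of $\min\{1,1/|x|\}$ shows that $\G(B_1,\rho)\ge4\pi+q^2/(4\pi)$ for every admissible $\rho$. By \eqref{upper1}, for $C\beta^{-1/4}\le q\le c_*q_c$ minimizers exist and none of them is a ball. This range is nonempty when $\beta$ and $K\beta^{3/4}$ are large.
\end{remark}

\section{Nonexistence of minimizers}

In this section we assume that $q\ge C_*q_c$, where $C_*\ge100$ will be chosen at the end, and that $(E,\rho)$ is a minimizer of $(P)$. We denote by $u$ its potential and set $D=-\sigma_E\nabla u$. No constant depends on $C_*$. We fix
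\[
s=\min\{s_q,s_K\},\quad\text{where }s_q=q^{-2/3}\delta^{-1/6},\qquad U=U(s),\qquad L=L(s),\qquad N=\frac{Uq}{s^2}=\frac{q\delta}{U^3}.
\]
One should think of $N$ as the number of droplets of radius $s$ into which the drop would like to split. If $s_K\ge1$, then $q_c=\delta^{-1/4}$ and so $s_q\le1$. Thus in all cases $s\le\min\{1,s_K\}$ and $U\le U_0$, and \eqref{qc2} gives
\begin{equation}\label{large}
N\ge C_*,\qquad NL=q/U\ge C_* .
\end{equation}
Moreover
\begin{equation}\label{regimes}
Uq\le1/s,\ \text{ with equality if }s=s_q,\qquad sU^2\le K,\ \text{ with equality if }s=s_K .
\end{equation}

We begin with the energy bound and with an unconstrained minimality property.

\begin{lemma}\label{almost}
We have
\begin{equation}\label{upper2}
P(E)-4\pi+W_E(\rho)+S_E(\rho)\lesssim Uq,\qquad m\lesssim U+Kq,\qquad\rho+\bar\rho\lesssim\frac1{sU}.
\end{equation}
For every set $F$ of finite volume and perimeter and every $\rho'\in L^2$ vanishing outside $F$,
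\begin{equation}\label{lambda}
\G(E,\rho)\le\G(F,\rho')+C\frac{|E\Delta F|}s+CU\Big(q-\int\rho'\,dx\Big)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Take $\lceil N\rceil$ copies of the set in Lemma \ref{antenna} with $\ell=L$, and distribute the charge $q$ uniformly on them. As the copies move apart their interaction tends to zero. Their total perimeter is at most $CNs^2=CUq$, and their electrostatic energy is at most $Cq^2/(NL)=CUq$. Their total volume is comparable to $Ns^3=sUq\le1$.

If $s=s_q$, or if this volume exceeds $V$, a dilation by a factor comparable to $1$ gives an admissible pair with $S=0$. Otherwise $s=s_K$, and we add a distant uncharged ball to reach the volume $V$. In this case $S\lesssim Kq^2/(Ns^3)=Uq$. This proves the first estimate in \eqref{upper2}. The other two follow from \eqref{euler} and \eqref{regimes}, because $\rho\le m/K$.

To prove \eqref{lambda} we may assume that $\G(F,\rho')\le\G(E,\rho)\lesssim1/s$, and that $v=|E\Delta F|\le V/2$. Then $P(F)\ge4\pi-Cv$, and so $W_F(\rho')+S_F(\rho')\lesssim Uq+v$. If $\int\rho'\,dx\le q/2$, then \eqref{lambda} follows from $\G(E,\rho)\le4\pi+CUq$. Otherwise it follows from Lemma \ref{restore}.
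\end{proof}

The average of $u$ with respect to $\rho$ is at most $CU$. We need a pointwise bound, and can afford any loss of order $o(\log N)$.

\begin{lemma}\label{sup}
We have $u\le MU$, where $M=C(\log N)^{2/3}\ge1$.
\end{lemma}

\begin{proof}
If $s=s_K$, then $Kq\le U$ by \eqref{regimes}, and $u\le m\lesssim U$. Assume therefore that $s=s_q$. Then $\bar\rho\approx1/(sU)$, $N=s^{-3}$ and $m\lesssim K\bar\rho$. For $t>0$ set
\[
v(t)=|E\cap\{u>t\}|,\qquad p(t)=P(E;\{u>t\}),\qquad w(t)=\int_{\{u>t\}}\sigma_E|\nabla u|^2\,dx,
\]
and let $A(t)=\Ha^2(E^{(1)}\cap\partial^*\{u>t\})$.

For a.e.\ $t$ the set $F=E\cap\{u<t\}$ satisfies $P(F)=P(E)-p(t)+A(t)$. The function $\min\{u,t\}$ is a supersolution of $-\diver(\sigma_F\nabla\vphi)=\rho\chi_F$, hence it lies above the solution. Consequently
\[
W_F(\rho\chi_F)\le\int_F\rho u\,dx=W_E(\rho)-w(t)-t\int_{E\setminus F}\rho\,dx,
\]
where we used $w(t)=\int\rho(u-t)_+\,dx$. Now \eqref{lambda} and \eqref{upper2} give
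\[
p(t)+w(t)+\int_{E\setminus F}t\rho+K(\rho-\bar\rho)^2\,dx\le A(t)+Cv(t)/s .
\]
For $t\le m$ the integrand is at least $\min\{t\bar\rho/2,K\bar\rho^2/4\}\gtrsim t/(sU)$, and for $t>m$ all terms vanish. Hence for a.e.\ $t\ge CU$
\begin{equation}\label{level}
p(t)+w(t)+\frac t{sU}v(t)\lesssim A(t),\qquad v(t)\lesssim\big(p(t)+A(t)\big)^{3/2}\lesssim A(t)^{3/2}.
\end{equation}
By the coarea formula and H\"older's inequality
\[
\int_t^\infty A\,dt'=\int_{E\cap\{u>t\}}|\nabla u|\,dx\le\delta\big(v(t)w(t)\big)^{1/2}\le Us^{-1/2}\big(v(t)w(t)\big)^{1/2}.
\]
Let $y(\tau)=(Us^2)^{-1}\int_{U\tau}^\infty A\,dt$, so that $-y'(\tau)=A(U\tau)/s^2$. Since $W_E(\rho)\lesssim1/s$, we have $y\lesssim s^{-3}=N$. For $\tau\ge C$ the two bounds on $v$ in \eqref{level} give
\[
-y'\gtrsim\tau^{1/2}y\qquad\text{and}\qquad-y'\gtrsim y^{4/5}.
\]
By the first inequality $y\le1$ for $\tau\ge C(\log N)^{2/3}$. By the second, $y$ vanishes after a further interval of universal length. Beyond that level $w=0$ by \eqref{level}, which proves the claim.
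\end{proof}

We now come to the decay estimate. For a Borel set $\Omega$ we write
\[
J(\Omega)=P(E;\Omega)+\int_\Omega\sigma_E|\nabla u|^2\,dx,\qquad J(x,r)=J(Q_r(x)),
\]
and we set $r_0=L/M$.

\begin{proposition}\label{decay}
There is a universal constant $C_0$ with the following property. For every $\tau\in(0,1/4)$ there is $\eps>0$, depending only on $\tau$, such that if
\[
r\le r_0,\qquad|E\cap Q_r(x)|\le|Q_r|/2,\qquad J(x,r)\le\eps\delta r^2,
\]
then $J(x,\tau r)\le C_0\tau^3J(x,r)$.
\end{proposition}

\begin{proof}
Suppose that the conclusion fails along a sequence of parameters, minimizers and cubes with $\eps=\eps_j\to0$. We omit the index $j$ from the original quantities, translate $x$ to the origin and write $J=J(0,r)>0$. Note that $|E\cap Q_r|\lesssim J^{3/2}$.

\par\noindent{\bf Step 1.} By Lemma \ref{slices} and Fubini's theorem we can choose $t\in(r/2,r)$ such that
\[
\Ha^2(E\cap\partial Q_t)\lesssim J^2/r^2,\qquad\int_{\partial Q_t}\frac{|D|^2}{\sigma_E}\,d\Ha^2\lesssim J/r .
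\]
We may also require that $P(E;\partial Q_t)=0$, and that the restrictions of $\chi_E$ and $D\cdot\nu$ to $\partial Q_t$ are their traces. Set
\[
E_j=E/t,\qquad Y_j(y)=(t^3/J)^{1/2}D(ty),\qquad h_j=J/t^2\le4\eps_j\delta .
\]
The measures $\lambda_j=h_j^{-1}P(E_j;\cdot)+|Y_j|^2\sigma_{E_j}^{-1}dy$ satisfy $\lambda_j(Q_1)\le1$. The divergence of $Y_j$ is nonnegative, and by \eqref{upper2} and \eqref{scales}
\begin{equation}\label{source}
\int_{Q_1}\diver Y_j\,dy=(Jt)^{-1/2}\int_{Q_t}\rho\,dx\lesssim\frac J{sUr^{1/2}}\le\eps_j\frac{\delta L^{3/2}}{sU}=\eps_j .
\end{equation}
On $\partial Q_1$ we write $Y_j\cdot\nu=f_j+g_j$, where $f_j=\chi_{E_j}Y_j\cdot\nu$. By the choice of $t$,
\begin{equation}\label{traces}
\Ha^2(E_j\cap\partial Q_1)\lesssim h_j^2,\qquad\|f_j\|_{L^2}\lesssim\frac1\delta,\qquad\|f_j\|_{L^1}\lesssim\frac{h_j}\delta\lesssim\eps_j,\qquad\|g_j\|_{L^2}\lesssim1 .
\end{equation}
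Along a subsequence $g_j\rightharpoonup g$ in $L^2(\partial Q_1)$ and $\chi_{Q_1\setminus E_j}Y_j\rightharpoonup Y$ in $L^2(Q_1)$. The fields $Y_j/\sigma_{E_j}$ are gradients, they are bounded in $L^2(Q_1)$, and $|E_j\cap Q_1|\to0$. So they also converge weakly to $Y$, and $Y$ is a gradient.

\par\noindent{\bf Step 2.} We claim that
\begin{equation}\label{neumann}
\int_{Q_1}Y\cdot\nabla\psi\,dy=\int_{\partial Q_1}g\psi\,d\Ha^2\qquad\text{for all }\psi\in C^1(\overline Q_1).
\end{equation}
Apply Lemma \ref{slices} with $\kappa=\eps_j^{1/2}$. For $i=1,2,3$ we find sets $G_{ij}\subset(-1,1)$, with $|G_{ij}|\to2$, such that the corresponding slices of $E_j\cap Q_1$ have area at most $Ch_j^2/\eps_j\lesssim\eps_j/\beta$. Let
\[
\gamma_{ij}(z)=\int_0^z\chi_{G_{ij}}\,dz',\qquad\psi_j(y)=\psi\big(\gamma_{1j}(y_1),\gamma_{2j}(y_2),\gamma_{3j}(y_3)\big).
\]
Then $\psi_j\to\psi$ uniformly and in $W^{1,2}(Q_1)$, and $\beta\int_{E_j\cap Q_1}|\nabla\psi_j|^2\,dy\to0$. Since $\int_{E_j\cap Q_1}|Y_j|^2\,dy\le\beta$, it follows that $\int_{E_j\cap Q_1}Y_j\cdot\nabla\psi_j\,dy\to0$. Using \eqref{source} and \eqref{traces} we pass to the limit in
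\[
\int_{Q_1}Y_j\cdot\nabla\psi_j+\psi_j\diver Y_j\,dy=\int_{\partial Q_1}(f_j+g_j)\psi_j\,d\Ha^2
\]
and obtain \eqref{neumann}. Thus $Y$ is the gradient of the harmonic function with Neumann datum $g$. As $\|Y\|_{L^2(Q_1)}\le1$, we have $|Y|\lesssim1$ in $Q_{1/2}$.

\par\noindent{\bf Step 3.} We construct a competitor. Fix $k\in\mathbb N$ and let $f_{jk}$ be the dyadic average of $f_j$ at scale $2^{-k}$. By \eqref{traces} we may apply Lemma \ref{spread} to a small multiple of $\delta f_j$. We get $T_j\subset\overline Q_1$ and $Z_j$ vanishing outside $T_j$ with
\[
\diver Z_j=(f_{jk}-f_j)\Ha^2|_{\partial Q_1},\quad P(T_j)\lesssim2^{-k/3}h_j,\quad|T_j|\lesssim h_j^2,\quad\frac1\beta\int|Z_j|^2\,dy\lesssim2^{-k/3}.
\]
Let $H_j$ be the gradient field in $Q_1$ with normal trace $g_j+f_{jk}$ and constant divergence. This constant is nonnegative, because the total flux equals that of $Y_j$. By \eqref{traces}, $f_{jk}\to0$ uniformly as $j\to\infty$. The Neumann data therefore converge to $g$ weakly in $L^2(\partial Q_1)$, hence strongly in $H^{-1/2}(\partial Q_1)$, and $H_j\to Y$ in $L^2(Q_1)$.

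Replace $E_j$ by $T_j$ and $Y_j$ by $Z_j+H_j$ in $Q_1$, and scale back. We obtain a set $F=(E\setminus Q_t)\cup T$ with $|T|\lesssim J^2/r$, and a field $D'$ equal to $D$ outside $Q_t$ with $\diver D'\ge\rho\chi_{E\setminus Q_t}$. Moreover
\begin{equation}\label{cost}
\limsup_{j\to\infty}\frac1J\Big(P(F;\overline Q_t)+\int_{Q_t}\frac{|D'|^2}{\sigma_F}\,dx\Big)\le\int_{Q_1}|Y|^2\,dy+C2^{-k/6}.
\end{equation}

We give $F$ the charge $\rho'=\rho\chi_{E\setminus Q_t}+\bar\rho\chi_T$, so that $S_F(\rho')\le S_E(\rho)$. Let $\xi$ be the Coulomb field of $\bar\rho\chi_T$. Then $\|\xi\|_{L^2}^2\lesssim\bar\rho^2|T|^{5/3}$, and $-\int\nabla u\cdot\xi\,dx=\bar\rho\int_Tu\,dx$. The field $D'/\sigma_F+\nabla u$ vanishes outside $Q_t$, and for large $j$ its $L^2$ norm is at most $CJ^{1/2}$. Hence \eqref{mono}, \eqref{dual} and Lemma \ref{sup} give
\[
W_F(\rho')\le\int\frac{|D'+\xi|^2}{\sigma_F}\,dx\le\int\frac{|D'|^2}{\sigma_F}\,dx+2MU\bar\rho|T|+CJ^{1/2}\|\xi\|_{L^2}+\|\xi\|_{L^2}^2 .
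\]

\par\noindent{\bf Step 4.} The error terms here and in \eqref{lambda} are all $o(J)$. Indeed, from $J\le\eps_j\delta r^2$, $Mr\le L$, \eqref{upper2} and \eqref{scales} we get
\begin{gather*}
\frac{|E\cap Q_t|}s+U\int_{Q_t}\rho\,dx\lesssim\frac{J^{3/2}}s\le\eps_j^{1/2}J,\qquad\frac{|T|}s+MU\bar\rho|T|\lesssim\frac{MJ^2}{rs}\le\eps_jJ,\\
\|\xi\|_{L^2}^2\lesssim\frac{(J^2/r)^{5/3}}{\delta^2L^3}\le\eps_j^{7/3}J .
\end{gather*}
Thus \eqref{lambda} and \eqref{cost} imply, after letting $k\to\infty$, that
\[
\limsup_{j\to\infty}\lambda_j(Q_1)\le\int_{Q_1}|Y|^2\,dy .
\]
On the other hand $\liminf_j\lambda_j(Q_1\setminus Q_{2\tau})\ge\int_{Q_1\setminus Q_{2\tau}}|Y|^2\,dy$ by weak convergence. Therefore
\[
\limsup_{j\to\infty}\frac{J(0,\tau r)}J\le\limsup_{j\to\infty}\lambda_j(Q_{2\tau})\le\int_{Q_{2\tau}}|Y|^2\,dy\le C\tau^3 .
\]
This is a contradiction if $C_0>C$.
\end{proof}

Iterating as in \cite[Proposition 4.4]{FJ} we obtain a density lower bound. Let $X$ be the closed set of points $x$ such that $|E\cap B_r(x)|>0$ for all $r>0$. We may assume that $E\subset X$.

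\begin{proposition}\label{density}
There is a universal constant $c_0>0$ such that
\[
J(x,r_0)\ge c_0\delta r_0^2\qquad\text{if }x\in X\text{ and }|E\cap Q_{r_0}(x)|\le|Q_{r_0}|/2 .
\]
In particular $X$ is compact.
\end{proposition}

\begin{proof}
Fix $\tau$ with $C_0\tau\le1/2$ and take the corresponding $\eps$ from Proposition \ref{decay}. If the hypotheses of that proposition hold in $Q_r(y)$, then $|E\cap Q_r(y)|\lesssim\eps^{3/2}r^3$. So, after reducing $\eps$, they hold in $Q_{\tau r}(y)$ as well, and the ratio $J(y,r)/r^2$ is at least halved at each step.

Suppose that $J(x,r_0)<c_0\delta r_0^2$. For small $c_0$ the iteration can be started in $Q_{r_0/2}(y)$ for every $y\in Q_{r_0/2}(x)$. Hence $P(E;Q_r(y))=o(r^2)$ at all these points, and the reduced boundary of $E$ does not meet $Q_{r_0/2}(x)$. Since $|E\cap Q_{r_0}(x)|\lesssim c_0^{3/2}r_0^3$, the set $E\cap Q_{r_0/2}(x)$ is null and $x\notin X$. The last assertion follows because $|E|$ and $J(\R^3)$ are finite.
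\end{proof}

\begin{lemma}\label{connected}
The set $X$ is connected.
\end{lemma}

\begin{proof}
By \eqref{euler} the function $\zeta=m-u$ is nonnegative, does not vanish identically, and solves $-\diver(\sigma_E\nabla\zeta)+K^{-1}\chi_E\zeta=0$. By Harnack's inequality \cite[Theorem 8.20]{GT} it is positive. Thus $\rho>0$ a.e.\ in $E$.

Suppose that $X$ is the disjoint union of two nonempty compact sets $X_1$ and $X_2$. The sets $E_i=E\cap X_i$ have positive measure. Let $\rho_i=\rho\chi_{E_i}$ and $\Pi_i=-(\beta-1)\chi_{E_i}\nabla u$, and let $u_i$ be the Newtonian potential of $\rho_i-\diver\Pi_i$. Then $u=u_1+u_2$, and $u_i$ is harmonic outside $X_i$.

For small $z\in\R^3$ translate $E_1,\rho_1,\Pi_1,u_1$ by $z$ and keep the second piece fixed. Denote the resulting configuration by $E^z,\rho^z,\Pi^z,u^z$. The perimeter, the term $S$ and the constraints are unchanged, and $\diver(\Pi^z-\nabla u^z)=\rho^z$. By the Cauchy--Schwarz inequality
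\begin{equation}\label{cs}
\frac{|\Pi^z-\nabla u^z|^2}\beta\le|\nabla u^z|^2+\frac{|\Pi^z|^2}{\beta-1}\qquad\text{in }E^z,
\end{equation}
with equality only where $\Pi^z=-(\beta-1)\nabla u^z$. Minimality and \eqref{dual} give
\[
W_E(\rho)\le W_{E^z}(\rho^z)\le\int|\nabla u^z|^2+\frac{|\Pi^z|^2}{\beta-1}\,dx=W_E(\rho)+2\Phi(z)-2\Phi(0),
\]
where $\Phi(z)=\langle\rho_2-\diver\Pi_2,\,u_1(\cdot-z)\rangle$. The function $\Phi$ is harmonic near the origin and has a minimum there, so it is constant. Hence equality holds a.e.\ in \eqref{cs}. On $E_2$ this means $\nabla u_1(x-z)=\nabla u_1(x)$. Therefore $\nabla u_1$ is constant near each point of $X_2$.

The two pieces play symmetric roles, so we may assume that $X_2$ contains a point of $X$ farthest from the origin. This point lies in the unbounded component of $\R^3\setminus X_1$. By analyticity $\nabla u_1$ is constant in that component, and thus zero. By Gauss' law $\int\rho_1\,dx=0$, which is a contradiction.
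\end{proof}

It remains to show that a connected set which satisfies the density bound has too small a capacity to hold the charge.

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
\par\noindent{\bf Step 1.} We claim that after a translation
\begin{equation}\label{outside}
X\cap Q_3\ne\emptyset\qquad\text{and}\qquad J(\R^3\setminus\overline Q_3)\lesssim Uq .
\end{equation}
If $Uq$ exceeds a small universal constant, this follows from \eqref{upper2}. Otherwise we may assume that $|E\Delta B_1|$ is small. Let $v(t)=|E\setminus Q_t|$ and $p(t)=P(E;\R^3\setminus\overline Q_t)$. The isoperimetric inequality for $E\cap Q_t$ and for $E\setminus Q_t$ gives, for a.e.\ $t\in(2,3)$,
\[
p\le CUq+|v'|+Cv,\qquad v^{2/3}\lesssim p+|v'| .
\]
Given $\eta>0$, if $v(2)<(\eta/3)^3$ then $|v'|\le\eta v^{2/3}$ on a subset of $(2,3)$ of positive measure. For small $\eta$ we get $|v'|+Cv\le p/2$ there. Hence $p(3)\lesssim Uq$, and \eqref{outside} follows from \eqref{upper2}.

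\par\noindent{\bf Step 2.} Let $\theta(x)=|E\cap Q_{r_0}(x)|/|Q_{r_0}|$ and consider the compact set $\tilde X=X\cup\{\theta\ge1/2\}$. Each of its points is within distance $2r_0$ of $X$. If $y\in\partial\tilde X$, then either $\theta(y)=1/2$, or $\theta(y)<1/2$ and $y\in X$. By the relative isoperimetric inequality in the first case, and by Proposition \ref{density} in the second,
\begin{equation}\label{active}
J(y,r_0)\gtrsim\delta r_0^2\qquad\text{for all }y\in\partial\tilde X .
\end{equation}
Let $d=\dist(\cdot,\tilde X)$. We claim that for every $R\ge100r_0$
\begin{equation}\label{shell}
\big|\{R\le d\le2R\}\setminus B_{20}\big|\lesssim R^2(NLM+R).
\end{equation}

Take $z$ with $R\le d(z)\le2R$ and $|z|\ge10+10R$, and let $y\in\tilde X$ be a nearest point to $z$. The connected set $X$ meets both $\overline B_{2r_0}(y)$ and $Q_3$, and the latter is disjoint from $B_R(y)$. Hence $X$ meets every sphere $\partial B_t(y)$ with $2r_0<t<R$. Such a sphere also meets the open segment from $y$ to $z$, which lies outside $\tilde X$. Therefore it contains a point of $\partial\tilde X$.

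Taking for $t$ the multiples of $4r_0$, we find at least $R/(8r_0)$ disjoint cubes in $B_{4R}(z)$ which satisfy \eqref{active}. Thus $J(B_{4R}(z))\gtrsim\delta r_0R$. The ball $B_{4R}(z)$ does not meet $\overline Q_3$. Integrating in $z$ and using \eqref{outside}, we see that the measure of the set of these points $z$ is at most
\[
CR^2\frac{Uq}{\delta r_0}=CR^2\frac{Ns^2M}{\delta L}=CR^2NLM .
\]
The set $B_{10+10R}\setminus B_{20}$ is empty if $R\le1$ and has measure at most $CR^3$ otherwise. This proves \eqref{shell}.

\par\noindent{\bf Step 3.} Let $n=\lfloor\log_2N\rfloor$ and $R_k=100\cdot2^kr_0$ for $k=1,\dots,n$. Note that $R_k\lesssim NL$. Define
\[
\vphi_k=\min\{1,(2-d/R_k)_+\},\qquad\vphi=\max\Big\{\frac1n\sum_{k=1}^n\vphi_k,\ \min\{1,(21-|x|)_+\}\Big\}.
\]
The function $\vphi$ is Lipschitz, has compact support and equals $1$ near $X$. The gradients of the $\vphi_k$ live on disjoint sets, so \eqref{shell} gives
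\[
\int\sigma_E|\nabla\vphi|^2\,dx=\int|\nabla\vphi|^2\,dx\lesssim1+\frac{NLM}n .
\]
Testing \eqref{linear} with $\vphi$ and using \eqref{upper2} we obtain
\[
q^2=\Big(\int\sigma_E\nabla u\cdot\nabla\vphi\,dx\Big)^2\lesssim Uq\Big(1+\frac{NLM}n\Big).
\]
Since $q/U=NL$ and $M\lesssim(\log N)^{2/3}$, this means
\[
1\lesssim\frac1{NL}+\frac1{(\log N)^{1/3}} .
\]
By \eqref{large} this is impossible if $C_*$ is a sufficiently large universal constant.
\end{proof}

\section{Appendix}

We give here the two constructions which were postponed in Section 2. Both are assembled from the following \emph{pipe}. Given two balls $B_a(x)$ and $B_b(y)$ with $a/4\le b\le a$, let $x_t=(1-t)x+ty$ and $a_t=(1-t)a+tb$, and set
\[
Z(z)=\int_0^1\Big(y-x+(b-a)\frac{z-x_t}{a_t}\Big)\frac{\chi_{B_{a_t}(x_t)}(z)}{|B_{a_t}|}\,dt .
\]
The continuity equation for $t\mapsto\eta_{x_t,a_t}$ gives $\diver Z=\eta_{x,a}-\eta_{y,b}$. A point belongs to $B_{a_t}(x_t)$ for a set of times of measure at most $C\min\{1,a/|x-y|\}$, and so $|Z|\lesssim a^{-2}$. The field vanishes outside the convex hull of the two balls. If $a+|x-y|\lesssim\ell$, this hull has perimeter at most $Ca\ell$ and volume at most $Ca^2\ell$, and $\int|Z|^2\,dx\lesssim\ell/a^2$.

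\begin{proof}[Proof of Lemma \ref{tree}]
For $k\ge0$ divide $\Sigma$ into $4^k$ squares of side $2^{-k}\ell$. On each of them erect a cube inside the given one, and place at its centre a ball of radius $a_k=2^{-4k/3}a$. For $k\ge1$ we join each ball of generation $k-1$ to its four children by pipes, and multiply their fields by $4^{-k}$. Let $T_k$ be the union of these pipes and $Z_k$ the sum of their fields. At most four pipes of the same generation overlap, hence
\[
P(T_k)\lesssim2^ka_k\ell=2^{-k/3}a\ell,\qquad|T_k|\lesssim2^{-5k/3}a^2\ell,\qquad\int|Z_k|^2\,dx\lesssim\frac{2^{-3k}\ell}{a_k^2}=\frac{2^{-k/3}\ell}{a^2}.
\]
Set $T=\bigcup_kT_k$ and $Z=\sum_kZ_k$, the series being convergent in $L^2$. The divergence of the $k$-th partial sum is $\eta_{x,a}$ minus the average of the uniform measures on the balls of generation $k$. This average converges weakly to $\eta_\Sigma$.
\end{proof}

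\begin{proof}[Proof of Lemma \ref{spread}]
Let $\Sigma\subset\partial Q_1$ be a dyadic square of side $\ell=2^{-i}$ with $i>k$, let $\hat\Sigma$ be its parent, and set $\theta_\Sigma=\int_\Sigma f\,d\Ha^2$. We discard the squares with $\theta_\Sigma=0$, and for the others choose
\[
a_\Sigma=\min\{(h\theta_\Sigma^2)^{1/3},\,\ell/2\}.
\]
Apply Lemma \ref{tree} with this radius in the cubes erected inside $Q_1$ on $\Sigma$ and on $\hat\Sigma$, and join the two central balls by a pipe. We get a set $T_\Sigma$ in the cube over $\hat\Sigma$ and a field $Z_\Sigma$, vanishing outside $T_\Sigma$, with $\diver Z_\Sigma=\eta_{\hat\Sigma}-\eta_\Sigma$. They satisfy
\begin{gather*}
P(T_\Sigma)\lesssim\ell h^{1/3}|\theta_\Sigma|^{2/3},\qquad|T_\Sigma|\lesssim\ell h^{2/3}|\theta_\Sigma|^{4/3},\\
\int|\theta_\Sigma Z_\Sigma|^2\,dx\lesssim\ell h^{-2/3}|\theta_\Sigma|^{2/3}+\frac{\theta_\Sigma^2}\ell\le\ell h^{-2/3}|\theta_\Sigma|^{2/3}+\ell\int_\Sigma f^2\,d\Ha^2 .
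\end{gather*}
On the squares of side $2^{-i}$ we have $\sum|\theta_\Sigma|\le h$. Hence $\sum|\theta_\Sigma|^{2/3}\lesssim4^{i/3}h^{2/3}$ and $\sum|\theta_\Sigma|^{4/3}\le h^{4/3}$. The sets $T_\Sigma$ of one generation have bounded overlap. So their union $T_i$ and the field $Z_i=\sum\theta_\Sigma Z_\Sigma$ satisfy
\[
P(T_i)\lesssim2^{-i/3}h,\qquad|T_i|\lesssim2^{-i}h^2,\qquad\int|Z_i|^2\,dx\lesssim2^{-i/3},
\]
and $\diver Z_i=(f_{i-1}-f_i)\Ha^2|_{\partial Q_1}$. Since $f_i\to f$ in $L^2(\partial Q_1)$, the set $T=\bigcup_{i>k}T_i$ and the field $Z=\sum_{i>k}Z_i$ have the required properties.
\end{proof}

\end{document}
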